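# The Fano plane in random hypergraphs: critical windows and the Turán number below the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoshen found the sharp threshold for every largest Fano-free subhypergraph of $G=G^{(3)}_{n,p}$ to be bipartite, assuming $p=o(1)$. We determine the probability of this event up to $o(1)$ for all $n^{-2/3}\ll p\le1$. The events that *some* and that *every* largest Fano-free subhypergraph is bipartite turn out to have different critical windows. We also determine asymptotically the amount by which the Turán number of $G$ exceeds its maximum cut, and we describe all extremal subhypergraphs from a constant factor below the threshold onwards.

## 1. Introduction

Let $F$ be the Fano plane and let $G=G^{(3)}_{n,p}$. We identify hypergraphs with sets of triples. A hypergraph is *bipartite* if its vertices can be 2-coloured with no monochromatic triple; $F$ is not bipartite. Let $\mathrm{ex}(G,F)$ and $b(G)$ be the largest sizes of an $F$-free and of a bipartite subhypergraph of $G$. Put
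$$S=\mathrm{ex}(G,F)-b(G)\ge0 .$$
We call a largest $F$-free subhypergraph of $G$ *extremal*.

### Previous results

Füredi and Simonovits [4] and Keevash and Sudakov [9] proved that for $p=1$ and large $n$ the extremal hypergraphs are bipartite. Conlon and Gowers [2] proved that for $p\gg n^{-2/3}$, with high probability (whp), they can be made bipartite by deleting $o(n^3p)$ edges. In particular $S=o(n^3p)$. The best previous exact result is due to Hoshen [5]. Put
$$\Theta=(448/15)^{1/6},\qquad \hat p=\Theta\, n^{-2/3}(\log n)^{1/6}.$$
Hoshen showed that the probability that every extremal subhypergraph is bipartite tends to $1$ if $(1+\varepsilon)\hat p\le p=o(1)$, and to $0$ if $n^{-2}\ll p\le(1-\varepsilon)\hat p$.

For graphs, following [1], DeMarco and Kahn [3] found the order of the corresponding threshold for cliques. Hoshen and Samotij [6] and Hoshen, Samotij and Zhukovskii [7] found sharp thresholds. I am not aware of a determination of the critical window in any of these problems.

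### New results

Throughout the paper,
$$m=\frac{n^3p}{24},\qquad \mu=\frac5{64}n^4p^6,\qquad \lambda=m\,\mathrm e^{-\mu},$$
and we assume that $n^{-2/3}\ll p\le1$, that is, $\mu\to\infty$. The value $p=\hat p$ corresponds to $\mu=\frac73\log n$.

**Theorem 1.** *We have*
$$\mathbb P(\text{every extremal subhypergraph is bipartite})=\exp(-\mu\lambda)+o(1),$$
$$\mathbb P(\text{some extremal subhypergraph is bipartite})=\exp(-\lambda)+o(1).$$
*In particular, for fixed $c\in\mathbb R$:*

- *if $\mu=\frac73\log n+\frac76\log\log n+c$, the first probability tends to $\exp(-\frac{7\Theta}{72}\mathrm e^{-c})$;*
- *if $\mu=\frac73\log n+\frac16\log\log n+c$, the second tends to $\exp(-\frac{\Theta}{24}\mathrm e^{-c})$.*

This removes both the $\varepsilon$ and the restriction $p=o(1)$ from the theorem of [5]. The next result measures how badly the Turán theorem fails below the threshold.

**Theorem 2.**

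1. *If $\lambda\to c\in[0,\infty)$, then $S$ converges in distribution to $\mathrm{Poisson}(c)$.*
2. *If $\lambda\to\infty$, then $S/\lambda\to1$ in probability.*
3. *If $\lambda\to\infty$ and $\lambda=n^{o(1)}$, then $(S-\lambda)/\sqrt\lambda$ is asymptotically standard normal.*

An *extension* of a triple $e$ is a set of six triples that forms a copy of $F$ together with $e$. Given a cut, a triple is *internal* if it lies in one side and *crossing* otherwise. An extension is crossing if all its triples are.

**Theorem 3.** *Suppose that $\lambda\le n^{0.03}$, which holds whenever $0.998\hat p\le p\le1$. Then whp the extremal subhypergraphs are exactly those obtained as follows.*

1. *Take all crossing edges of a maximum cut of $G$.*
2. *Add all internal edges of $G$ that have no crossing extension in $G$.*
3. *Choose any set of internal edges of $G$ that have exactly one crossing extension in $G$. Add each chosen edge and delete one of the six edges of its crossing extension.*

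Step 3 does not change the number of edges. This is the reason for the two windows.

### Method

Section 3 shows that almost all internal edges of an extremal subhypergraph have unusually few crossing extensions. It remains to count such edges for a cut that depends on $G$ and need not be maximum.

Section 4 bounds the entropy of a Gibbs measure on cuts. This transfers tail bounds from fixed cuts to all relevant cuts, and it replaces the long switching arguments of [3, 5, 6]. Section 5 obtains exact moments for nearly maximum cuts. The use of Harris's inequality and of cores is due to DeMarco and Kahn [3]. We also adapt the rigidity and resampling arguments of [7], which were carried over to hypergraphs in [5]. No result of [3, 5, 6, 7] is assumed.

## 2. Preliminaries

We take $n$ large and pass to subsequences freely. An *edge* is a triple of $G$. We write $V(W)$ for the set of vertices covered by a set $W$ of triples, and $(x)_t$ for the falling factorial.

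A *partial cut* is a pair $\Sigma=(A,B)$ of disjoint subsets of $[n]$. It is a *cut* if $A\cup B=[n]$ and $1\in A$. It is *$\delta$-balanced* if $|A|,|B|\ge(\frac12-\delta)n$. We write $(A,B)\preceq(A',B')$ if $A\subseteq A'$ and $B\subseteq B'$. Let $\mathrm{int}\,\Sigma$ be the set of triples inside $A$ or inside $B$, and let $\mathrm{ext}\,\Sigma$ be the set of other triples inside $A\cup B$. For a cut $\Pi$, define its size and its *deficit* by
$$c_G(\Pi)=|G\cap\mathrm{ext}\,\Pi|,\qquad \mathrm{def}(\Pi)=b(G)-c_G(\Pi).$$
Adding or deleting one edge changes each deficit by at most one.

### Standard tools

**Stability** (Conlon and Gowers [2, Theorem 10.24]). For every $\delta>0$ there are $C,\varepsilon>0$ such that the following holds whp when $p\ge Cn^{-2/3}$. Every $F$-free subhypergraph of $G$ with at least $(\frac34-\varepsilon)|G|$ edges can be made bipartite by deleting at most $\delta n^3p$ edges. This applies to extremal subhypergraphs, since $b(G)\ge\frac34|G|$.

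**Janson's inequality** [8]. Let $(E_i)$ be a finite family of nonempty sets of triples, with repetitions allowed, and let $X=|\{i:E_i\subseteq G\}|$. Let $\bar\Delta=\sum p^{|E_i\cup E_j|}$, summed over ordered pairs with $E_i\cap E_j\neq\emptyset$, including $i=j$. For $0\le a\le1$,
$$\mathbb P(X\le a\,\mathbb EX)\le\exp\big(-(1-a+a\log a)(\mathbb EX)^2/\bar\Delta\big).$$

**Harris's inequality.** Let $\mathcal D$ be a down-closed family of hypergraphs, and let $f(G)\ge0$ be increasing in the triples of $\mathrm{ext}\,\Sigma$. Conditioning on all other triples and applying Harris's inequality gives
$$\mathbb E\big[f(G)\mathbf 1\{G\cap\mathrm{ext}\,\Sigma\in\mathcal D\}\big]\le\mathbb P(G\cap\mathrm{ext}\,\Sigma\in\mathcal D)\,\mathbb Ef(G).\tag{1}$$

### Counting extensions

An extension of $e$ has four *outer* vertices not in $e$, and it determines its *root* $e$. Each pair of outer vertices lies in exactly one of its triples, whose third vertex is in $e$. Each 4-set disjoint from $e$ carries six extensions.

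Let $\Sigma=(A,B)$ be $\delta$-balanced, with $\delta\ge1/n$, and let $e\subseteq A$. The number of extensions of $e$ contained in $\mathrm{ext}\,\Sigma$ is
$$6\binom{|B|}4+6(|A|-3)\binom{|B|}3=(1+O(\delta))\frac5{64}n^4.\tag{2}$$
The same estimate holds for extensions disjoint from $\mathrm{int}\,\Sigma$, since only $O(\delta n^4)$ extensions use a vertex outside $A\cup B$.

Sets of $1,\dots,7$ points of $F$ span at most $0,0,1,1,2,4,7$ lines, respectively. Hence, for any set $W$ of $O(1)$ triples, summing over copies $F'$ of $F$,
$$\sum_{F'\cap W\ne\emptyset}p^{|F'\setminus W|}=O(\mu),\qquad \sum_{V(F')\cap V(W)\ne\emptyset}p^{|F'\setminus W|}=O(m\mu/n).\tag{3}$$

Next, fix an extension $E$ and a set $Q$ of triples. Summing over extensions $E'\ne E$ of members of $Q$ with $E'\cap E\ne\emptyset$, we have
$$\sum p^{|E'\setminus E|}=O(|Q|n^2p^5+np^2).\tag{4}$$
Indeed, let $j=|E'\cap E|$. If $j\le2$, then once the root is chosen, the common triples determine at least $j+1$ outer vertices. These terms contribute $O(|Q|(n^2p^5+np^4))$. If $j\in\{3,4\}$, the common triples cover at least six vertices, giving $O(np^2)$. If $j=5$, they cover all seven, giving $O(p)$.

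### Typical properties

Let $\mathrm{disc}(G)=\max_T\big||G\cap T|-p|T|\big|$, where $T$ ranges over the sets of all triples lying inside the parts of a partition of $[n]$, with any number of parts. Put $D=n^2\sqrt p\log n$.

**Lemma 4.** *For each fixed $\varepsilon>0$, the following hold whp.*

- **(G1)** *All vertex degrees are at most $n^2p$, and all pair degrees are at most $2np$.*
- **(G2)** *$\mathrm{disc}(G)\le D$. This fails with probability at most $\mathrm e^{-n}$, so $\mathbb E\,\mathrm{disc}(G)\le2D$.*
- **(G3)** *If $|U|\ge n/5$ and $v\notin U$, at least two edges consist of $v$ and two vertices of $U$.*
- **(G4)** *For every triple $f$ and vertex $v\notin f$, at most $\varepsilon\mu$ extensions of $f$ in $G$ use $v$. Any three disjoint pairs lie together in the links of at most $\varepsilon\mu$ vertices.*
- **(G5)** *If $\mu\le\log^2n$, every triple has at most $n^{0.001}$ extensions in $G$.*

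*Proof.* Properties (G1)–(G3) follow from Chernoff's inequality and union bounds, as $np\ge n^{1/3}$. In (G2) there are at most $n^n$ partitions, each failing with probability $\exp(-\Omega(n\log^2n))$.

For (G4), let $W$ be a set of $O(1)$ triples, and let $E\not\subseteq W$ be an extension of $f$ using $v$. If $0,1,2,3$ outer vertices of $E$ lie outside $V(W)\cup\{v\}$, then $|E\setminus W|$ is at least $1,3,5,6$, respectively. So
$$\sum_Ep^{|E\setminus W|}=O(p+np^3+n^2p^5+n^3p^6)=O(\mu n^{-2/3}).$$
Consider sequences of nine extensions of $f$ in $G$ that use $v$, none contained in the union of its predecessors. Their expected number is $O(\mu^9n^{-6})$. If $(f,v)$ violates (G4), there are at least $(\varepsilon\mu-O(1))^9$ of them. This has probability $O(n^{-6})$, which suffices for a union bound. Three given pairs violate (G4) with probability at most $(\mathrm e\,np^3/(\varepsilon\mu))^{\varepsilon\mu}=n^{-\omega(1)}$.

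Finally, (3) shows that for fixed $k$ the number of extensions of a triple in $G$ has $k$th moment $O(\mu^k)$. Markov's inequality with large $k$ gives (G5). ∎

A cut $(A,B)$ has $|A||B|(n-2)/2$ crossing triples. Comparing with an equipartition shows that, under (G2),
$$\text{every cut }\Pi\text{ is }O\big(\sqrt{\mathrm{def}(\Pi)/m}+n^{-0.3}\big)\text{-balanced}.\tag{5}$$

### Fixed cuts

For $e\in\mathrm{int}\,\Sigma$, let $X_\Sigma(e)$ be the number of extensions of $e$ contained in $G\cap\mathrm{ext}\,\Sigma$. Put $\gamma=10^{-4}$, and call $e$ *poor* for $\Sigma$ if $X_\Sigma(e)\le\gamma\mu$. Define
$$\rho=\begin{cases}\exp(-0.99\mu)&\text{if }\mu\le\log^2n,\\ n^{-10}&\text{otherwise.}\end{cases}$$
We will use that
$$m\rho=m^{0.01}\lambda^{0.99}\le n^{0.024}\lambda^{0.99}\qquad\text{if }\mu\le\log^2n.\tag{6}$$

**Lemma 5.** *Let $\Sigma$ be $\delta$-balanced, where $1/n\le\delta=o(1)$. Let $Q\subseteq\mathrm{int}\,\Sigma$ have size $t$, where $1\le t\le n^{1.2}$.*

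- **(a)** *All members of $Q$ are poor with probability at most $\rho^t$. If $p>1/2$, this probability is $\exp(-\Omega(n^2))$.*
- **(b)** *Let $\mu\le\log^2n$ and let $W$ be a set of $O(1)$ triples. The probability that $(G\cap\mathrm{ext}\,\Sigma)\setminus W$ contains no extension of a member of $Q$ is at most $\exp\big(-t\mu(1-O(\delta+n^{-0.1}))\big)$.*

*Proof.* Let $X=\sum_{e\in Q}X_\Sigma(e)$. By (2), $\mathbb EX=(1+O(\delta))t\mu$. By (4), $\bar\Delta\le(1+\theta)\mathbb EX$, where
$$\theta=O(tn^2p^5+np^2)=O(\mu n^{-2/15}).$$
Janson's inequality with $a=2\gamma$ bounds the probability in (a) by $\exp(-0.998\,\mathbb EX/(1+\theta))$. If $\mu\le\log^2n$, then $\theta\le n^{-0.1}$. Otherwise $\mu/(1+\theta)=\Omega(\log^2n)$. If $p>1/2$, then $\theta=O(tn^2)$. This proves (a).

For (b), discard the $O(tn^2)$ extensions that contain a triple of $W$, and take $a=0$. ∎

## 3. Reduction to poor edges

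A copy of $F$ through a vertex $v$ consists of three triples through $v$ and a *Pasch configuration* of four triples avoiding $v$. Three triples that pairwise meet only in $v$ have exactly two such completions. A Pasch configuration determines the three pairs that it leaves uncovered.

**Lemma 6.** *For every $\varepsilon>0$ there is $\eta>0$ such that the following holds whp. Let $\mathcal A,\mathcal B$ be disjoint sets of edges through a vertex $v$, with $|\mathcal A|\le\eta n^2p$. Then at most $\varepsilon\mu(|\mathcal A|+|\mathcal B|)$ copies of $F$ in $G$ contain both an edge of $\mathcal A$ and an edge of $\mathcal B$.*

*Proof.* Fix $v$ and expose the edges through it. By (G1) we may assume there are at most $n^2p$. Fix $\mathcal A,\mathcal B$, and put $s=|\mathcal A|+|\mathcal B|\ge1$ and $u=s/(n^2p)\le1$.

There are at most $2|\mathcal A|sn^2p$ potential copies. Count sequences of $4s$ such copies in $G$ whose Pasch configurations are pairwise edge-disjoint. The expected count is at most $(2|\mathcal A|sn^2p^5)^{4s}$.

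Suppose that (G4) holds with $\varepsilon/32$ and that more than $\varepsilon\mu s$ copies are present. Each chosen copy excludes at most $\varepsilon\mu/8$ copies, so the count is at least $(\varepsilon\mu s/2)^{4s}$. By Markov's inequality, this has probability at most
$$\left(\frac{52|\mathcal A|}{\varepsilon n^2p}\right)^{4s}\le\big((52/\varepsilon)^4\eta^2u^2\big)^s.$$
For given $s$ there are at most $(2\mathrm e/u)^s$ choices of $(\mathcal A,\mathcal B)$. For small $\eta$, the total probability is therefore at most
$$\sum_{1\le s\le n^2p}\left(\frac s{2n^2p}\right)^s\le\frac2{n^2p}=o(1/n).$$
Now sum over $v$. ∎

The next lemma follows the treatment of large degrees in [5, 6].

**Lemma 7.** *For every $\eta>0$ there is $\kappa>0$ such that the following holds whp. Let $U$ be a set of $k\le\kappa n$ vertices. For each $v\in U$, let $\mathcal A_v,\mathcal B_v$ be disjoint sets of at least $\eta n^2p$ edges through $v$. Suppose that, for every $v\in U$, the set $M\subseteq G$ meets the Pasch configuration of every copy of $F$ in $G$ with one edge in $\mathcal A_v$ and two in $\mathcal B_v$. Then $|M|\ge16kn^2p$.*

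*Proof.* Fix $U\neq\emptyset$ and expose the edges meeting $U$. We may assume that they satisfy (G1) and the second part of (G4) with $\varepsilon=\kappa$. Fix the sets $\mathcal A_v,\mathcal B_v$, in at most $3^{kn^2p}$ ways. From each, discard the at most $2knp\le\eta n^2p/2$ edges that contain a second vertex of $U$.

Consider the pairs $(v,P)$ in which $P$ is a Pasch configuration completing one remaining edge of $\mathcal A_v$ and two of $\mathcal B_v$. By the pair degree bound, there are $\Omega(k(\eta n^2p)^3)$ such pairs. All triples of these configurations are unexposed.

Apply Janson's inequality to this family at density $p/2$. We have $\mathbb EX=\Omega(\eta^3kn^2p\,\mu)$. Given $(v,P)$, we count the pairs $(v',P')$ with $P'\cap P\ne\emptyset$.

- If $|P'\cap P|=1$, each of the other three vertices of $P'$ is joined to a known vertex in the link of $v'$. There are $O(k(np)^3)$ choices.
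- If $|P'\cap P|=2$, five vertices are known, and similarly there are $O(knp)$ choices.
- Otherwise $P'=P$, and there are at most $\kappa\mu$ choices of $v'$.

Hence $\bar\Delta/\mathbb EX=O(kn^3p^6+knp^3+\kappa\mu)=O(\kappa\mu)$. At density $p/2$, the probability that no configuration appears is thus at most $\exp(-c\eta^3kn^2p/\kappa)$, for an absolute constant $c>0$.

If a set $M$ with $|M|<16kn^2p$ exists, then deleting each unexposed edge with probability $1/2$ destroys all configurations with probability at least $2^{-16kn^2p}$. The total failure probability is therefore at most
$$\sum_{k\ge1}n^k\,(3\cdot2^{16})^{kn^2p}\exp(-c\eta^3kn^2p/\kappa),$$
which is $o(1)$ for small $\kappa$. ∎

Call two distinct edges *adjacent* if they lie in a common copy of $F$ in $G$. Distances between edges refer to this adjacency. Given a cut $\Pi$, a poor edge is *isolated* if no other poor edge lies within distance four of it. We write

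- $L(\Pi)$ for the number of poor edges;
- $Y(\Pi)$ for the number of poor edges that are not isolated;
- $Z_j(\Pi)$ for the number of internal edges $e$ with $X_\Pi(e)=j$.

For any maximum cut $\Pi_0$ of $G$, the crossing edges together with the isolated poor edges satisfying $X_{\Pi_0}(e)=0$ form an $F$-free hypergraph. Hence
$$S\ge Z_0(\Pi_0)-Y(\Pi_0).\tag{7}$$

Call $(H,\Pi)$ an *extremal pair* if $H$ is extremal and $\Pi$ is a maximum cut of $H$. For such a pair put
$$I=H\cap\mathrm{int}\,\Pi,\qquad M=(G\cap\mathrm{ext}\,\Pi)\setminus H.$$
Then
$$S+\mathrm{def}(\Pi)=|I|-|M|.\tag{8}$$

**Proposition 8.** *There is a sequence $n^{-1/4}\le\delta_*=o(1)$ such that whp every extremal pair has the following properties. The cut $\Pi$ is $\delta_*$-balanced, all but at most $2Y(\Pi)$ edges of $I$ are isolated poor edges, and*
$$S+\mathrm{def}(\Pi)\le Z_0(\Pi)+2Y(\Pi).\tag{9}$$

*Proof.* By stability, $|I|=o(m)$. So $\mathrm{def}(\Pi)=o(m)$ by (8), and (5) gives the balance.

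Let $J$ be the set of edges of $I$ that are not isolated poor edges. Let $M'$ be the set of edges of $M$ adjacent to an edge of $J$. Let $J'$ be the set of edges of $I\setminus J$ adjacent to an edge of $M'$. Every edge of $J'$ is within distance two of an edge of $J$. By isolation, no two of them are within distance two of the same edge. Thus $|J'|\le|J|$.

The hypergraph $(H\cup M')\setminus(J\cup J')$ is $F$-free. Indeed, a copy of $F$ in it would contain an edge of $M'$ and an edge of $I$, and the latter would belong to $J\cup J'$. Since $H$ is extremal,
$$|M'|\le2|J|.\tag{10}$$

Take $\eta$ from Lemma 6 with $\varepsilon=\gamma/36$. Call a vertex *heavy* if it lies in more than $\eta n^2p$ edges of $J$. There are $o(n)$ heavy vertices. Choose a side of $\Pi$ containing at least half of them, and let $U$ be the set of heavy vertices in that side.

For $v\in U$, let $\mathcal A_v$ be the set of edges of $J$ through $v$. Let $\mathcal B_v$ be the set of edges of $H$ consisting of $v$ and two vertices of the other side. Moving $v$ does not enlarge the cut in $H$, so $|\mathcal B_v|\ge|\mathcal A_v|$. The Pasch configurations in Lemma 7 are then crossing. As $H$ is $F$-free, each contains an edge of $M'$. So $|M'|\ge16|U|n^2p$. By (G1) and (10), at most $2|U|n^2p\le|J|/4$ edges of $J$ contain a heavy vertex.

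Let $R$ be the set of edges of $J$ that are not poor and contain no heavy vertex. Every crossing extension in $G$ of an edge $e\in R$ contains an edge of $M'$, and that edge shares a vertex with $e$. Applying Lemma 6 at every vertex gives
$$\gamma\mu|R|\le\sum_{e\in R}X_\Pi(e)\le3\varepsilon\mu(|R|+|M'|)\le9\varepsilon\mu|J|.$$
Hence $|R|\le|J|/4$. At least half of the edges of $J$ are therefore poor, and these are not isolated. So $|J|\le2Y(\Pi)$.

Finally, every $e\in I\setminus J$ with $X_\Pi(e)\ge1$ is adjacent to an edge of $M$. By isolation, different $e$ give different edges of $M$. Thus $|I|-|M|\le Z_0(\Pi)+|J|$, which proves (9). ∎

## 4. Transferring tail bounds through a Gibbs measure

In Sections 4 and 5 we assume $p\le1/2$. Write $G+e$ and $G-e$ for $G\cup\{e\}$ and $G\setminus\{e\}$. For every function $f$ and triple $e$,
$$\mathbb E\big[(\mathbf 1_{e\in G}-p)f(G)\big]=p(1-p)\,\mathbb E[f(G+e)-f(G-e)].\tag{11}$$
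The use of (11) below is a discrete form of the integration by parts familiar from spin glass theory.

**Lemma 9.** *There is an event $\mathcal E$, holding whp, with the following property. Let $x\ge n^{0.45}$ and*
$$t=\big\lceil\min\{xn^{-0.01},\,n^{1.1}\}\big\rceil .$$
*Then there are weights $\pi_\Pi(G)\ge0$, indexed by cuts and summing to one, such that:*

1. *$\pi_\Pi$ is increasing in the triples of $\mathrm{ext}\,\Pi$ and decreasing in those of $\mathrm{int}\,\Pi$;*
2. *on $\mathcal E$, every cut with $\mathrm{def}(\Pi)\le xn^{0.03}$ has $\pi_\Pi(G)\ge\exp(-2tn^{-0.01})$.*

*Proof.* If $x>n^{1.11}$, uniform weights work. Otherwise put $\beta=n^{-0.05}$ and
$$\Xi=\sum_\Pi\exp(-\beta\,\mathrm{def}(\Pi)),\qquad \pi_\Pi=\exp(-\beta\,\mathrm{def}(\Pi))/\Xi .$$
Property 1 holds because $1/\pi_\Pi=\sum_{\Pi'}\exp\big(\beta(c_G(\Pi')-c_G(\Pi))\big)$. Property 2 holds on the event $\mathcal E=\{\log\Xi\le n^{0.39}\}$. Since $\Xi\ge1$, it suffices to prove that $\mathbb E\log\Xi=o(n^{0.39})$.

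Let $q_e(G)$ be the total weight of the cuts crossed by $e$. Put $q=q_e(G-e)$ and $y(s)=\mathrm e^sq/(1-q+\mathrm e^sq)$. Then $y(0)=q_e(G-e)$ and $y(\beta)=q_e(G+e)$. Also $y'=y(1-y)$, and this derivative varies by a factor of at most $\mathrm e$ on $[0,\beta]$. Therefore
$$q_e(G+e)-q_e(G-e)\ge\tfrac\beta3\,q_e(G)(1-q_e(G)).$$
Apply (11) to $q_e$ and sum over $e$. This gives
$$\frac{\beta p}6\,\mathbb E\sum_eq_e(1-q_e)\le\mathbb E\sum_\Pi\pi_\Pi\big(c_G(\Pi)-p|\mathrm{ext}\,\Pi|\big)\le4D.\tag{12}$$

Let $r(\Pi,\Pi')\le n/2$ be the least number of vertices that must be moved to turn one unordered partition into the other. At least $n/4$ unmoved vertices lie on a common side. Any two of them and any moved vertex form a triple that crosses exactly one of the two cuts. Hence
$$2\sum_eq_e(1-q_e)=\sum_{\Pi,\Pi'}\pi_\Pi\pi_{\Pi'}|\mathrm{ext}\,\Pi\,\triangle\,\mathrm{ext}\,\Pi'|\ge\frac{n^2}{40}\sum_{\Pi,\Pi'}\pi_\Pi\pi_{\Pi'}r(\Pi,\Pi').\tag{13}$$

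For fixed $\Pi'$ we have $\sum_\Pi n^{-r(\Pi,\Pi')}\le\sum_r\binom nrn^{-r}\le\mathrm e$. Since every $\pi_\Pi\le1/\Xi$, Jensen's inequality gives
$$\log\Xi\le\sum_\Pi\pi_\Pi\log\frac1{\pi_\Pi}\le1+\log n\sum_\Pi\pi_\Pi\,r(\Pi,\Pi').$$
Average over $\Pi'$ with weights $\pi_{\Pi'}$, and use (12) and (13). We obtain
$$\mathbb E\log\Xi=O\left(\frac{\log^2n}{\beta\sqrt p}\right)=o(n^{0.39}).\qquad∎$$

Put $d_1=3\max\{n^{0.45},10m\rho\}$.

**Lemma 10.** *Whp every extremal pair satisfies $\mathrm{def}(\Pi)\le d_1$.*

*Proof.* By Proposition 8, whp $\Pi$ is $\delta_*$-balanced and $\mathrm{def}(\Pi)\le3L(\Pi)$. Fix an integer $x>d_1/3$ and take $t,\pi$ from Lemma 9.

For each $\delta_*$-balanced $\Pi$ and each $t$-set $Q\subseteq\mathrm{int}\,\Pi$, apply (1) with $f=\pi_\Pi\mathbf 1_{Q\subseteq G}$, together with Lemma 5(a). Summing over these cuts gives
$$\mathbb E\sum_\Pi\pi_\Pi\,(L(\Pi))_t\le\rho^t\,\mathbb E(|G|)_t\le(4m\rho)^t.$$
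By Markov's inequality, the probability that $\mathcal E$ holds and some such cut has $L(\Pi)=x$ and $\mathrm{def}(\Pi)\le3x$ is at most
$$\exp(2tn^{-0.01})\left(\frac{4m\rho}{x-t}\right)^t\le2^{-t}.$$
As $t\ge n^{0.44}$, we may sum over all $x\le n^3$. ∎

**Lemma 11.** *Let $\lambda\ge n^{1/2}$ and fix $\varepsilon>0$. Whp every cut with deficit at most $d_1$ has $Z_0(\Pi)\le(1+\varepsilon)\lambda$ and $Y(\Pi)\le\varepsilon\lambda$.*

*Proof.* Here $\mu\le3\log n$, and (6) gives $d_1\le\lambda n^{0.03}$. Apply Lemma 9 with $x=\lambda$. By (5), whp all the cuts in question are $\delta_1$-balanced, where $\delta_1=C(\sqrt\rho+n^{-0.3})$ for a constant $C$. Note that $\delta_1\mu=o(1)$. The sums below run over $\delta_1$-balanced cuts.

For a $t$-set $Q\subseteq\mathrm{int}\,\Pi$, monotonicity gives $\mathbb E[\pi_\Pi\mathbf 1_{Q\subseteq G}]\le p^t\,\mathbb E\pi_\Pi$. Also $p|\mathrm{int}\,\Pi|=(1+o(1))m$. By (1) and Lemma 5(b),
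$$\mathbb E\sum_\Pi\pi_\Pi\,(Z_0(\Pi))_t\le\big((1+o(1))\lambda\big)^t.$$
On $\mathcal E$, a cut violating the bound on $Z_0$ contributes at least $\mathrm e^{-o(t)}((1+\varepsilon)\lambda-t)^t$ to the sum. Markov's inequality proves the first assertion.

A *chain* consists of distinct triples $e,e'$, its *ends*, and a set $W=F_1\cup\dots\cup F_\ell$. Here $\ell\le4$, the $F_i$ are copies of $F$, consecutive copies share a triple, $e\in F_1$ and $e'\in F_\ell$. By (3),
$$\sum_{\text{chains}}p^{|W|}=O(m\mu^4).\tag{14}$$
Let $f_\Pi$ count the sequences of $t$ pairwise edge-disjoint chains in $G$ whose ends are all poor for $\Pi$. By (1), Lemma 5(a) and (14),
$$\mathbb E\sum_\Pi\pi_\Pi f_\Pi\le\big(O(m\mu^4\rho^2)\big)^t=(o(\lambda))^t.$$

If $Y(\Pi)>\varepsilon\lambda$, choose for each non-isolated poor edge $e$ one chain in $G$ from $e$ to another poor edge. All edges of that chain are within distance four of $e$. By (G5), each chosen chain therefore shares an edge with $O(n^{0.004})$ others. Since $tn^{0.004}=o(\lambda)$, we get $f_\Pi\ge(\varepsilon\lambda/2)^t$. Markov's inequality applies as before. ∎

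## 5. Nearly maximum cuts

Put $d=\lfloor n^{0.55}\rfloor$ and $\delta_0=n^{-0.05}$. Let $\mathcal N_s=\mathcal N_s(G)$ be the set of cuts with deficit at most $s$. By (6), the definition of $\rho$ and Lemma 10,
$$\text{if }\lambda<n^{1/2},\text{ then whp every extremal pair has }\Pi\in\mathcal N_d.\tag{15}$$

The *core* of a nonempty family of cuts $(A,B)$ is the partial cut $(\bigcap A,\bigcap B)$. Let $\Sigma_s(G)$ be the core of $\mathcal N_s(G)$. The next lemma is a version of the rigidity theorems in [5, 7].

**Lemma 12.** *With probability $1-O(n^{-0.04})$, the core $\Sigma_{4d}(G)$ is $\delta_0$-balanced.*

*Proof.* Break ties by adding distinct fixed numbers from $[0,1)$ to the sizes of the cuts. Call the resulting values $\tilde c_G(\Pi)$. Their unique maximiser $\Pi_G$ is a maximum cut. Put
$$h_e(G)=\max_{\Pi:\,e\in\mathrm{int}\,\Pi}\tilde c_G(\Pi)-\max_{\Pi:\,e\in\mathrm{ext}\,\Pi}\tilde c_G(\Pi),\qquad T_j=\{e:h_e(G)>j\}\quad(j\ge0).$$
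Then $T_0=\mathrm{int}\,\Pi_G$. In general, $T_j$ consists of the triples inside the classes of the common refinement of all cuts with value at least $\tilde c_G(\Pi_G)-j$. Since $h_e(G+e)=h_e(G-e)-1$, identity (11) gives
$$p(1-p)\sum_e\mathbb P\big(j<h_e(G-e)\le j+1\big)=\mathbb E\big[p|T_j|-|G\cap T_j|\big]\le2D.$$
Let $s=4d+1$. If $e\in T_0\setminus T_s$, then $0<h_e(G-e)\le s+1$. Summing over $0\le j\le s$ gives $\mathbb E|T_0\setminus T_s|=O(dD/p)=O(n^{2.89})$. So, with probability $1-O(n^{-0.04})$, both (G2) and $|T_0\setminus T_s|\le n^{2.93}$ hold. Assume this.

By (5), every cut in $\mathcal N_{4d}$ has sides of size $n/2+O(n^{0.7})$. Every triple of $T_s$ lies inside a class of the common refinement of $\mathcal N_{4d}$. Suppose a side of $\Pi_G$ has $a$ vertices and its largest class has $a'$ vertices. Then
$$n^{2.93}\ge\binom a3-\frac a3\binom{a'-1}2=\frac a6(a-a')(a+a'-3),$$
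so $a-a'=O(n^{0.93})$.

We have found two classes of size $n/2+O(n^{0.93})$. By balance, they lie on opposite sides of every cut in $\mathcal N_{4d}$. The law of the refinement is invariant under vertex permutations. So, outside a further event of probability $O(n^{-0.07})$, vertex $1$ lies in one of the two classes. They then form the core. ∎

Let $\mathcal R$ be the event that $\Sigma_{2d}(G)$ is $\delta_0$-balanced. It holds whp, since $\Sigma_{2d}\succeq\Sigma_{4d}$.

We next refine the correlation argument of [3]. The last factor in the bound is what will give exact constants.

**Lemma 13.** *Let $W$ be a set of $O(1)$ triples, $\sigma$ a partial cut, and $\mathcal D$ a down-closed family. Suppose that $\mathbb P(G\cap\mathrm{ext}\,\Sigma\in\mathcal D)\le\xi$ for every $\delta_0$-balanced $\Sigma\succeq\sigma$. Consider the event that $\mathcal R$ holds, $W\subseteq G$, and some $\Pi\in\mathcal N_d$ satisfies $\Pi\succeq\sigma$ and $G\cap\mathrm{ext}\,\Pi\in\mathcal D$. Its probability is at most*
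$$\xi\,p^{|W|}\;\mathbb P(\exists\,\Pi\in\mathcal N_{4d}:\ \Pi\succeq\sigma).$$

*Proof.* We may assume that some cut extends $\sigma$. Let $b_\sigma(G)$ be the largest size of such a cut, and put
$$\mathcal N^\sigma=\{\Pi\succeq\sigma:\ c_G(\Pi)\ge b_\sigma(G)-d\}.$$
Let $\mathcal C_\Sigma$ be the event that $W\subseteq G$, that $b_\sigma(G)\ge b(G)-d$, and that the core of $\mathcal N^\sigma$ is $\Sigma$. These events are disjoint.

Each $\mathcal C_\Sigma$ is increasing in $\mathrm{ext}\,\Sigma$. Indeed, if it holds and we add a new triple of $\mathrm{ext}\,\Sigma$, every cut in $\mathcal N^\sigma$ gains one edge and every other cut gains at most one. So $\mathcal N^\sigma$ is unchanged and $b-b_\sigma$ does not increase.

If the event in the lemma occurs, then $b_\sigma\ge b-d$ and $\Pi\in\mathcal N^\sigma\subseteq\mathcal N_{2d}$. The core $\Sigma$ of $\mathcal N^\sigma$ is therefore $\delta_0$-balanced and satisfies $\sigma\preceq\Sigma\preceq\Pi$. In particular $G\cap\mathrm{ext}\,\Sigma\in\mathcal D$. By (1), the probability is at most
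$$\xi\sum_\Sigma\mathbb P(\mathcal C_\Sigma)\le\xi\,p^{|W|}\,\mathbb P\big(b_\sigma(G\cup W)\ge b(G\cup W)-d\big).$$
Removing $W$ changes deficits by at most $|W|\le3d$, and the lemma follows. ∎

**Corollary 14.** *Count the edges that have one of the properties below for at least one $\Pi\in\mathcal N_d$, and multiply the count by $\mathbf 1_{\mathcal R}$. The expectation is:*

- **(a)** *$O(m\rho)$ for being poor;*
- **(b)** *$O(m\mu^4\rho^2)$ for being poor and not isolated;*
- **(c)** *$O(m\rho\mu n^{-0.3})$, if $\mu\le\log^2n$, for being poor and having two distinct extensions in $G$ that share an edge.*

*Proof.* Let $W$ be, respectively, a triple, a chain, or a triple with two intersecting extensions. Apply Lemmas 13 and 5(a) to each of the $O(1)$ partitions $\sigma$ of $V(W)$ that make the one or two distinguished triples internal. Then sum over $W$, using (14) for (b) and (4) for (c). ∎

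Let $Z_j^-$ and $Z_j^+$ be the minimum and the maximum of $Z_j(\Pi)$ over $\Pi\in\mathcal N_d$.

**Proposition 15.** *Let $\mu\le\log^2n$. For $j\in\{0,1\}$, fixed $t\ge1$, and either sign,*
$$\mathbb E\big[\mathbf 1_{\mathcal R}\,(Z_j^\pm)_t\big]=\big(1+O(n^{-0.04})\big)(\mu^j\lambda)^t.$$

*Proof.* A *pattern* is a sequence of $t$ distinct triples, its *roots*, together with one prescribed extension of each root if $j=1$. Write $Q$ for its set of roots and $W$ for the set of all its triples. A pattern is *separated* if its $t$ pieces are vertex-disjoint. It *fits* a partial cut if its roots are internal and its prescribed extensions are crossing. It is *realised* in a cut $\Pi$ if it fits $\Pi$, $W\subseteq G$, and $X_\Pi(e)=j$ for all $e\in Q$. Exactly $(Z_j(\Pi))_t$ patterns are realised in $\Pi$.

Give each pattern the weight $p^{|W|}$, and put $w=(m\mu^j)^t$. Let $\Sigma$ be any $\delta_0$-balanced partial cut. Direct counting, using (2) and (3), shows the following.

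- All patterns have total weight $O(w)$.
- The patterns that are not separated have total weight $O(w/n)$.
- The separated patterns that fit $\Sigma$ have total weight $(1+O(\delta_0))w$.
- The separated patterns that use a vertex not covered by $\Sigma$ have total weight $O(\delta_0w)$.

*Upper bound.* Fix a pattern and a partition $\sigma$ of $V(W)$ that it fits. Let $\mathcal D$ consist of the hypergraphs that contain no extension of a root disjoint from $W$. If the pattern is realised in $\Pi$, then $G\cap\mathrm{ext}\,\Pi\in\mathcal D$. By Lemma 5(b), Lemma 13 applies with $\xi=(1+O(n^{-0.04}))\mathrm e^{-t\mu}$. Thus
$$\mathbb E\big[\mathbf 1_{\mathcal R}(Z_j^+)_t\big]\le\xi\;\mathbb E\sum_{\text{patterns},\ \sigma}p^{|W|}\,\mathbf 1\{\exists\,\Pi\in\mathcal N_{4d}:\Pi\succeq\sigma\}.$$
If the indicator equals one, then either $\sigma\preceq\Sigma_{4d}$ or the pattern uses a vertex not covered by $\Sigma_{4d}$. So the sum is at most $(1+O(\delta_0))w$ when $\Sigma_{4d}$ is $\delta_0$-balanced, and it is always $O(w)$. Lemma 12 gives the required upper bound.

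*Lower bound.* We adapt the resampling argument of [7]. Fix a separated pattern. Call an extension of a root *extra* if it is not prescribed. For a hypergraph $\Gamma$, let $\Gamma^*$ be obtained by deleting the triples of all extra extensions contained in $\Gamma$. Let $\mathcal G$ be the family of hypergraphs $\Gamma\supseteq W$ such that:

1. $\Gamma$ contains at most $n^{0.1}$ extra extensions, and they are edge-disjoint from each other and from $W$;
2. $\Sigma^*=\Sigma_{3d}(\Gamma^*)$ is $\delta_0$-balanced, and the pattern fits it.

For $\Gamma\in\mathcal G$, obtain $\phi(\Gamma)$ by deleting only those extra extensions that are disjoint from $\mathrm{int}\,\Sigma^*$. By condition 1, $\phi(\Gamma)^*=\Gamma^*$. So $\phi(\Gamma)$ determines $\Sigma^*$.

The hypergraphs $\phi(\Gamma)$ and $\Gamma^*$ differ in at most $d$ triples. Hence every cut in $\mathcal N_{2d}(\phi(\Gamma))$ extends $\Sigma^*$. Each surviving extra extension has a triple in $\mathrm{int}\,\Sigma^*$. It follows that $\phi(\Gamma)$ satisfies $\mathcal R$, and that the pattern is realised in every cut of $\mathcal N_d(\phi(\Gamma))$.

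By the remark after (2), at most $a=(1+O(\delta_0))\frac5{64}tn^4$ extensions of roots are disjoint from $\mathrm{int}\,\Sigma^*$. Every preimage of $\phi(\Gamma)$ arises by adding some of them, edge-disjoint from each other and from $\phi(\Gamma)$. Each addition multiplies the probability by $z=(p/(1-p))^6$. Therefore
$$\mathbb P(G\in\phi(\mathcal G))\ge(1+z)^{-a}\,\mathbb P(G\in\mathcal G)\ge\big(1-O(n^{-0.04})\big)\,\mathrm e^{-t\mu}\,p^{|W|}\,\mathbb P(G\cup W\in\mathcal G).\tag{16}$$

It remains to estimate the last probability. As the pattern is separated, an extra extension can meet $W$ only in the prescribed extension of its own root. By (4), the expected number of such extensions in $G\cup W$ is $O(n^{-0.3})$. The other extra extensions have expected number $O(\mu)$, and the expected number of intersecting pairs of them is $O(\mu n^{-0.3})$. So $G\cup W$ satisfies condition 1 with probability $1-O(n^{-0.04})$.

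When it does, $(G\cup W)^*$ differs from $G$ in at most $d$ triples, and so $\Sigma^*\succeq\Sigma_{4d}(G)$. Hence
$$\mathbb P(G\cup W\in\mathcal G)\ge\mathbb P\big(\Sigma_{4d}(G)\text{ is }\delta_0\text{-balanced and the pattern fits it}\big)-O(n^{-0.04}).$$
Sum (16) over all separated patterns and apply Lemma 12. This gives the required lower bound for $Z_j^-$. Since $Z_j^-\le Z_j^+$, the proof is complete. ∎

## 6. Proofs of the theorems

**The range $\mu>\log^2n$.** Here $\mu\lambda\to0$. If $p>1/2$, Lemma 5(a) and a union bound show that whp no $\delta_*$-balanced cut has a poor edge. If $p\le1/2$, Corollary 14(a) shows that whp no cut in $\mathcal N_d$ has one.

By (5), Proposition 8 and (15), in both cases this covers the maximum cuts of $G$ and the cuts of all extremal pairs. Proposition 8 then gives $I=\emptyset$. So whp the extremal subhypergraphs are exactly the crossing edge sets of maximum cuts, and steps 2 and 3 of Theorem 3 are vacuous. All three theorems follow in this range.

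From now on $\mu\le\log^2n$, and in particular $p\le1/2$.

**Proof of Theorem 3.** Let $\lambda\le n^{0.03}$. By (6) and Corollary 14(b) and (c), the following holds whp for every $\Pi\in\mathcal N_d$: all poor edges are isolated, and their extensions in $G$ are pairwise edge-disjoint. Proposition 15 gives
$$\mathbb E\big[\mathbf 1_{\mathcal R}(Z_j^+-Z_j^-)\big]=O(n^{-0.04}\mu\lambda)=o(1).$$
So whp $Z_j^+=Z_j^-$ for $j=0,1$. Assume these statements, together with Proposition 8 and (15).

Every hypergraph described in the theorem is $F$-free. Indeed, no copy of $F$ contains two poor edges, and no retained internal edge has a surviving crossing extension. Each such hypergraph has $b(G)+Z_0^-$ edges. Thus $S\ge Z_0^-$.

Conversely, let $(H,\Pi)$ be an extremal pair. Then $\Pi\in\mathcal N_d$ and $Y(\Pi)=0$, so every edge of $I$ is poor. The set $M$ meets each crossing extension in $G$ of each edge of $I$, and these extensions are disjoint. By (8),
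$$Z_0^-\le S=|I|-|M|-\mathrm{def}(\Pi)\le\sum_{e\in I}\big(1-X_\Pi(e)\big)-\mathrm{def}(\Pi)\le Z_0(\Pi)=Z_0^-.$$
Equality holds throughout. So $\Pi$ is a maximum cut of $G$. The set $I$ contains every internal edge with $X_\Pi(e)=0$ and none with $X_\Pi(e)\ge2$. The set $M$ consists of exactly one edge from the crossing extension of each $e\in I$ with $X_\Pi(e)=1$. This proves the theorem, and also shows that
$$S=Z_0^-\quad\text{whp whenever }\lambda\le n^{0.03}.\tag{17}$$
∎

**Proof of Theorem 2.** If $\lambda\le n^{o(1)}$, Proposition 15 shows that every fixed moment of $\mathbf 1_{\mathcal R}Z_0^-$ differs by $o(1)$ from the corresponding moment of $\mathrm{Poisson}(\lambda)$. The method of moments and (17) give parts 1 and 3.

For part 2, let $\lambda\to\infty$. Proposition 15 with $t=1,2$ and Chebyshev's inequality give $Z_0^\pm/\lambda\to1$ in probability. Moreover,
$$m\mu^4\rho^2/\lambda=\mu^4\mathrm e^{-0.98\mu}\to0.$$
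So Corollary 14(b) gives $\max_{\Pi\in\mathcal N_d}Y(\Pi)=o(\lambda)$ whp. By (7), $S\ge(1-o(1))\lambda$ whp.

The matching upper bound follows from (9). If $\lambda<n^{1/2}$, use (15) and the estimates just proved. If $\lambda\ge n^{1/2}$, use Lemmas 10 and 11. ∎

**Proof of Theorem 1.** Some extremal subhypergraph is bipartite exactly when $S=0$. So the second formula follows from Theorem 2, and so does the first when $\lambda\to\infty$.

Let $\lambda=O(1)$, and assume the high probability statements in the proof of Theorem 3. We claim that every extremal subhypergraph is bipartite if and only if $Z_0^-=Z_1^-=0$. Sufficiency follows from Theorem 3. If $Z_0^->0$, then $S>0$ and no extremal subhypergraph is bipartite.

Suppose that $Z_0^-=0<Z_1^-$. Take a maximum cut $(A,B)$ and perform one exchange as in step 3, adding an internal edge $e$. The result is extremal. Suppose it had a proper 2-colouring. By (5), one colour, say red, appears on at least $n/5$ vertices of $A$. Only one crossing edge was deleted, so (G3) forces all of $B$ to be blue, and then all of $A$ to be red. But then $e$ is monochromatic. This contradiction proves the claim.

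If $\mu\lambda\to\infty$, Proposition 15 and Chebyshev's inequality give $Z_1^->0$ whp. If $\mu\lambda\to c<\infty$, then $\lambda\to0$, so $Z_0^-=0$ whp, while $Z_1^-$ converges to $\mathrm{Poisson}(c)$ by Proposition 15. This proves the first formula.

Finally, if $\mu=\frac73\log n+a\log\log n+c$, then
$$\lambda=(1+o(1))\frac\Theta{24}(\log n)^{1/6-a}\mathrm e^{-c}.$$
Taking $a=\frac76$ and $a=\frac16$ gives the two explicit limits. ∎
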